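\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\M}{\overline{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of nefness for Fedorchuk's divisors on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk showed that a type A level one conformal block divisor on $\M_{0,n}$ stays nef after certain boundary divisors are subtracted from it. We deduce his theorem, in every characteristic, from the fact that a set of $a+b$ elements has at least two subsets of size $a$ when $a,b\geq 1$.
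\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of Fedorchuk's theorem \cite{Fed13} that two families of divisors on $\M_{0,n}$ consist of nef, effective combinations of boundary divisors. Both families are indexed by tuples $d=(d_1,\dots,d_n)$ of residues modulo $m$ with sum zero. Up to scaling, the members $D(d,m)$ of the first family $\mathcal{D}_1$ are the $\mathfrak{sl}_m$ level one conformal block divisors. The main result of \cite{Fed13} concerns the second family $\mathcal{D}_2$. When no $d_i$ is zero, its member $E(d,m)$ is obtained from $D(d,m)$ by subtracting $m\Delta_{I,J}$ for each boundary divisor with $\sum_{i\in I}d_i=0$.

The first family can also be studied through conformal blocks \cite{Fak}, GIT \cite{GG}, or cyclic covers \cite{Fed11}. For the second, cyclic covers settle the symmetric case with $m=3$ in characteristic zero \cite[Theorem C]{Fed11}. Both families reappear in \cite{Fed14}, within a general theory of divisors attached to functions on abelian groups. It is easy to check that they are F-nef, but by a recent preprint of Alexeev \cite{Ale} this property does not imply nefness in general.

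The difficulty lies in writing $E(d,m)$ as an effective combination of boundary. In \cite[Section 4]{Fed13}, this is done by gluing weighted graphs along zero-sum partitions of the marked points. Each gluing violates one of the required inequalities. The proof therefore separates five cases, according to how many zero-sum partitions there are and how they cross, and finds a suitable average in each.

The argument below does not need to know how these partitions are arranged. It has two steps:
\begin{enumerate}
\item Every lift of $d$ to a zero-sum tuple $(y_1,\dots,y_n)$ of $0/1$-vectors in $\ZZ^m/\ZZ(1,\dots,1)$ gives an effective boundary expression for $D(d,m)$. If $\sum_{i\in I}d_i=0$ but $\sum_{i\in I}y_i\neq 0$, then the coefficient of $\Delta_{I,J}$ is at least $2m$.
\item If two entries of $d$ are merged, then each lift of the shorter tuple splits back in two ways. By induction, we get a set of lifts in which any given proper subsum vanishes at most half of the time.
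\end{enumerate}
Averaging over this set gives the required coefficient $2m/2=m$. Zero entries and the tuple $(m/2,\dots,m/2)$ are excluded in (2), and each is handled by a single formula. The whole proof consists of Sections \ref{S:lattice} and \ref{S:D2}. Section \ref{S:D1} derives the results of \cite{Fed13} on $\mathcal{D}_1$ from the same two lemmas, and supplies a hypothesis missing from one of them.

Several ingredients come from earlier work. From \cite{Fed13} we take the removal of zero entries, the gap of $2m$, the idea of averaging, and the passage from effectivity to nefness, which goes back at least to \cite{GKM}. Step (1) is a lattice version of the computation in \cite[Proposition 3.3]{Fed13}, whose weightings correspond to lifts made of consecutive cyclic intervals. Quadratic forms were brought into this circle of problems in \cite{Fed14}. For $d=(1,\dots,1)$, the expressions in (1) are described through Tur\'an graphs by Cavey and Genlik \cite[Theorem H]{CG}. Induction by merging two points of equal weight appears in \cite[Lemma 4]{Fed20}. Our contribution is step (2), which is Proposition \ref{P:half}. None of these earlier results is assumed below.

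\subsection{Notation}
The ground field is algebraically closed, with no restriction on its characteristic. Put $[n]=\{1,\dots,n\}$. The boundary divisors $\Delta_{I,J}$ of $\M_{0,n}$ are indexed by unordered partitions $I\sqcup J=[n]$ with $|I|,|J|\geq 2$, and $\sum_{I,J}$ runs over these partitions. The cotangent classes are $\psi_1,\dots,\psi_n$. We rely on the following standard facts; see \cite{Keel} and \cite[Sections 2 and 3]{AC}.
\begin{enumerate}
\item[(F1)] The group $\Pic(\M_{0,n})$ is torsion-free, and for $i\neq j$ we have
\begin{equation}\label{E:relation}
\psi_i+\psi_j=\sum_{i\in I,\, j\in J}\Delta_{I,J}.
\end{equation}
\item[(F2)] If $\pi\colon \M_{0,n}\to\M_{0,n-1}$ forgets the last point, then $\pi^*\psi_i=\psi_i-\Delta_{\{i,n\},[n-1]\setminus\{i\}}$, and there is an equality of divisors $\pi^*\Delta_{I,J}=\Delta_{I\cup\{n\},J}+\Delta_{I,J\cup\{n\}}$.
\item[(F3)] On $\Delta_{I,J}\simeq\M_{0,I\cup\{p\}}\times\M_{0,J\cup\{q\}}$, the class $\psi_i$ restricts to $\psi_i$, and $-\Delta_{I,J}$ restricts to $\psi_p+\psi_q$. A boundary divisor with one part strictly contained in $I$ or in $J$ restricts to the boundary divisor with that part on the corresponding factor. The remaining ones restrict to zero.
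\end{enumerate}

Fix $m\geq 2$, put $\ZZ_m=\ZZ/m\ZZ$, and let $\res{a}\in\{0,\dots,m-1\}$ represent $a\in\ZZ_m$. Throughout, $d=(d_1,\dots,d_n)\in\ZZ_m^n$ has sum zero, and $d(I)=\sum_{i\in I}d_i$. Following \cite{Fed14}, we attach to an even function $f\colon\ZZ_m\to\ZZ$ the class
\[
L_f(d)=\sum_{i=1}^n f(d_i)\psi_i-\sum_{I,J}f(d(I))\Delta_{I,J}.
\]
The basic example is $A(a)=\res{a}(m-\res{a})=\res{a}\res{-a}$.

\section{Lattice vectors and boundary expressions}\label{S:lattice}

The lattice $\Lambda=\ZZ^m/\ZZ(1,\dots,1)$ carries a degree and a symmetric bilinear form:
\[
\deg v=\sum_k v_k\in\ZZ_m,\qquad
u\cdot v=m\sum_k u_kv_k-\Bigl(\sum_k u_k\Bigr)\Bigl(\sum_k v_k\Bigr)\in\ZZ.
\]
For $S\subset[m]$, let $e_S\in\Lambda$ be the class of the indicator vector of $S$. We call these classes \emph{minimal}. (They are $0$ and the weights of the minuscule representations of $\mathfrak{sl}_m$.) The negative $-e_S=e_{[m]\setminus S}$ of a minimal vector is minimal, and the only minimal vector of degree zero is $0$.

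Define the \emph{excess} of $v\in\Lambda$ by $c(v)=v\cdot v-A(\deg v)$. Using the representative of $v$ whose coordinates add up to $\res{\deg v}$, we find that $c(v)=m\sum_k v_k(v_k-1)$. Hence
\begin{equation}\label{E:gap}
c(v)\in\{0,2m,4m,\dots\},\qquad\text{and}\qquad c(v)=0\iff v\text{ is minimal}.
\end{equation}

A \emph{lift} of $d$ is a tuple $y=(y_1,\dots,y_n)$ of minimal vectors with $\deg y_i=d_i$ and $\sum_i y_i=0$. We write $y_I=\sum_{i\in I}y_i$.

\begin{lemma}[Boundary expression]\label{L:boundary}
For every lift $y$ of $d$, the class $L_A(d)$ is represented by the effective divisor
\[
B(y)=\sum_{I,J}c(y_I)\Delta_{I,J}.
\]
\end{lemma}
\begin{proof}
Multiply \eqref{E:relation} by $-y_i\cdot y_j$ and add over all pairs $i<j$. Since $\sum_{j\neq i}y_j=-y_i$ and $y_J=-y_I$, the result is
\[
\sum_i (y_i\cdot y_i)\psi_i=\sum_{I,J}(y_I\cdot y_I)\Delta_{I,J}.
\]
Here $y_i\cdot y_i=A(d_i)$ by \eqref{E:gap}. Now subtract $\sum_{I,J}A(d(I))\Delta_{I,J}$ from both sides.
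\end{proof}

\begin{lemma}[Splitting]\label{L:split}
Let $a,b\in\ZZ_m$. Every minimal vector $w$ of degree $a+b$ is a sum $u+v$ of minimal vectors with $\deg u=a$ and $\deg v=b$. If $a,b\neq 0$, there are at least two such pairs $(u,v)$.
\end{lemma}
\begin{proof}
Replacing $(w,a,b)$ by $(-w,-a,-b)$ if necessary, we may assume that $\res{a}+\res{b}\leq m$. Then $w=e_S$ for some $S$ with $|S|=\res{a}+\res{b}$. Each subset $T\subset S$ of size $\res{a}$ gives a splitting $w=e_T+e_{S\setminus T}$, and different subsets of this size give different vectors $e_T$. If $a,b\neq0$, there are at least two choices of $T$.
\end{proof}

\section{Conformal block family $\mathcal{D}_1$}\label{S:D1}

We first apply the two lemmas to the conformal block divisors.

\begin{definition}
The family $\mathcal{D}_1$ consists of the classes
\[
D(d,m)=L_A(d)=\sum_{i=1}^n\res{d_i}\res{-d_i}\psi_i-\sum_{I,J}\res{d(I)}\res{d(J)}\Delta_{I,J}.
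\]
\end{definition}

The next theorem is not needed in Section \ref{S:D2}.

\begin{theorem}[cf.\ {\cite[Theorem 3.4]{Fed13}}]\label{T:D}
Let $D=D(d,m)$.
\begin{enumerate}
\item[(a)] The linear system $|D|$ contains effective sums of boundary divisors, and these have no common point. In particular, $|D|$ is base-point-free.
\item[(b)] Suppose that no $d_i$ is zero, and write $\sum_i\res{d_i}=sm$. If $2\leq s\leq n-2$, then $|D|$ embeds $M_{0,n}$, and so separates its points. Otherwise $D=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $[C]\in\M_{0,n}$. The sets $I$ with $1\notin I$ and $[C]\in\Delta_{I,J}$ are pairwise nested or disjoint. So we can break $[n]$ into singletons by repeatedly cutting a set in two, in such a way that all these sets $I$ occur along the way. Assign the vector $0$ to $[n]$, and split it by Lemma \ref{L:split} at each cut. This gives a lift $y$ with $y_I$ minimal whenever $[C]\in\Delta_{I,J}$. By \eqref{E:gap}, the divisor $B(y)\in|D|$ misses $[C]$.

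(b) We have $1\leq s\leq n-1$. Negating $d$ preserves $D$ and replaces $s$ by $n-s$, so we may assume that $2s\leq n$. If $s=1$, a partition of $[m]$ into sets of sizes $\res{d_i}$ gives a lift with every $y_I$ minimal. Thus $D=0$.

Let $s\geq 2$. Regard the $d_i$ as integers, numbered so that $m>d_1\geq\dots\geq d_n>0$. Place the first three marked points at $0,1,\infty$, and let $z_k$ be the position of the $k$th. The functions $z_4,\dots,z_n$ embed $M_{0,n}$ in $\mathbb{A}^{n-3}$. It therefore suffices to write each $z_k$ as a ratio of two sections of $D$ whose denominator has no zero on $M_{0,n}$. For this, we need a divisor $B\in|D|$ that is supported on the boundary and contains the polar divisor of $z_k$. By (F2), that polar divisor is
\[
P_k=\sum_{1,2\in I,\ 3,k\in J}\Delta_{I,J}.
\]

Choose $U\subset[n]$ of size $2s$ containing $1,\dots,2s-1$ and $k$. If some $i\notin U$ had $d_i=m-1$, we would get $sm>2s(m-1)$, which is absurd. So after subtracting $1$ from $d_i$ for each $i\in U$, we have $n$ integers in $[0,m-2]$ with sum $s(m-2)$. Lay intervals $S_1,\dots,S_n$ of these sizes end to end around the cyclically ordered set $\{3,\dots,m\}$; all are empty if $m=2$. They cover each element $s$ times. Every subset $V\subset U$ of size $s$ now gives a lift $y^V$ of $d$: add the element $1$ to $S_i$ for $i\in V$, add the element $2$ to $S_i$ for $i\in U\setminus V$, and take indicator vectors.

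Choose $V$ containing $1,2$ but neither $3$ nor $k$, and put $W=(V\setminus\{1,2\})\cup\{3,k\}$. If $\Delta_{I,J}$ occurs in $P_k$, with $1,2\in I$, then $y^V_I-y^W_I=(2,-2,0,\dots,0)$. As $|v_1-v_2|\leq 1$ for minimal $v$, the vectors $y^V_I$ and $y^W_I$ are not both minimal. By \eqref{E:gap}, the divisor $B=\frac12\bigl(B(y^V)+B(y^W)\bigr)$ is integral and contains $P_k$. It lies in $|D|$ because $\Pic(\M_{0,n})$ is torsion-free.
\end{proof}

In \cite[Theorem 3.4]{Fed13}, separation of points is stated whenever $m\nmid d_1\cdots d_n$, with no condition on $s$. The condition cannot be omitted: for instance, $D((1,1,1,1),4)$ has degree $4\cdot 3-3\cdot 4=0$ on $\M_{0,4}$.

\section{Nefness of the family $\mathcal{D}_2$}\label{S:D2}

We come to the main theorem. From now on, $m\geq 3$.

\begin{definition}
Put $F(a)=A(a)$ for $a\neq 0$, and $F(0)=m$. The family $\mathcal{D}_2$ consists of the classes
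\[
E(d,m)=L_F(d)=D(d,m)+m\Bigl(\sum_{i:\,d_i=0}\psi_i-\sum_{I,J:\,d(I)=0}\Delta_{I,J}\Bigr).
\]
\end{definition}

As in the original proof, the combination in Part (a) below has rational coefficients.

\begin{theorem}[{\cite[Theorem 4.2]{Fed13}}]\label{T:E}
For every $m\geq 3$ and every $d\in\ZZ_m^n$ with sum zero, the class $E(d,m)$ on $\M_{0,n}$ is
\begin{enumerate}
\item[(a)] an effective combination of boundary divisors, and
\item[(b)] nef.
\end{enumerate}
\end{theorem}

\begin{example}
Take $d=(1,1,-1,-1)$, and put $u=e_{\{1\}}$, $v=e_{\{2\}}$. Splitting $-u-v$ in two ways gives the lifts $(u,v,-u,-v)$ and $(u,v,-v,-u)$. Their boundary expressions are $2m\Delta_{14,23}$ and $2m\Delta_{13,24}$. Neither contains the divisor $m\Delta_{14,23}+m\Delta_{13,24}$ that we must subtract, but their average equals it. Thus $E(d,m)=0$, and the averaging below is sharp.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:E}]
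We use induction on $n$ for both parts. For $n=3$, the moduli space is a point.

(a) Suppose first that an entry of $d$, say $d_n$, is zero. Then (F2) gives
\[
E(d,m)=\pi^*E((d_1,\dots,d_{n-1}),m)+m\psi_n.
\]
The first term is an effective combination of boundary by induction. So is the second, because the relations \eqref{E:relation} for the three pairs in $\{1,2,n\}$ give $\psi_n=\sum_{1,2\in I,\,n\in J}\Delta_{I,J}$.

Suppose next that every $d_i$ equals $m/2$. Then $m\geq4$, so $F(d_i)=m^2/4$ is the largest value of $F$. Adding \eqref{E:relation} over all pairs, we obtain
\[
E(d,m)=\sum_{I,J}\Bigl(\frac{m^2}{4}\cdot\frac{|I|\,|J|}{n-1}-F(d(I))\Bigr)\Delta_{I,J}.
\]
This is effective since $|I|\,|J|\geq n-1$.

For any other $d$, all entries are nonzero and, after renumbering, $2d_1\neq0$. Let $Y$ be the set of lifts given by Proposition \ref{P:half} below. If $d(I)=0$, then for at least half of the $y\in Y$ the vector $y_I$ is nonzero of degree zero, so that $c(y_I)\geq 2m$ by \eqref{E:gap}. Comparing coefficients, we get
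\[
\frac{1}{|Y|}\sum_{y\in Y}B(y)\ \geq\ m\sum_{I,J:\,d(I)=0}\Delta_{I,J}.
\]
By Lemma \ref{L:boundary}, the difference of the two sides represents $E(d,m)$.

(b) By (a), the class $E(d,m)$ has nonnegative degree on each irreducible curve not contained in the boundary. Every other irreducible curve lies in some $\Delta_{I,J}$. By (F3), the restriction of $E(d,m)$ to $\Delta_{I,J}$ is the sum of the pullbacks of
\[
L_F\bigl((d_i)_{i\in I},\,d(J)\bigr)\qquad\text{and}\qquad L_F\bigl((d_j)_{j\in J},\,d(I)\bigr)
\]
from the two factors. Both are nef by induction.
\end{proof}

It remains to construct $Y$.

\begin{prop}\label{P:half}
Let $n\geq2$, and let $d\in\ZZ_m^n$ have sum zero, nonzero entries, and $2d_1\neq0$. Then there is a nonempty finite set $Y$ of lifts of $d$ such that, for each nonempty $I\subsetneq[n]$, at most half of the $y\in Y$ satisfy $y_I=0$.
\end{prop}
\begin{proof}
For $n=2$, take the single lift $(v,-v)$, where $v$ is any minimal vector of degree $d_1$. For $n\geq3$, we have
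\[
(d_2+d_3)+\dots+(d_{n-1}+d_n)+(d_n+d_2)=-2d_1\neq0.
\]
So after renumbering $d_2,\dots,d_n$, we may assume that $d_{n-1}+d_n\neq0$. By induction, there is a suitable set $Y'$ of lifts of $(d_1,\dots,d_{n-2},\,d_{n-1}+d_n)$. For each member of $Y'$, use Lemma \ref{L:split} to split its last vector in two different ways into minimal vectors of degrees $d_{n-1}$ and $d_n$. This gives a pair of lifts of $d$. Let $Y$ be the union of these disjoint pairs.

If $I$ contains both or neither of $n-1$ and $n$, then $y_I$ is the corresponding nonempty proper subsum of the member of $Y'$ from which $y$ came. The bound is then inherited from $Y'$. If $I$ contains exactly one of them, then the two lifts in a pair differ in exactly one summand of $y_I$. Hence $y_I=0$ for at most one lift in each pair.
\end{proof}

\end{document}
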